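\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\up}{\uparrow}

\begin{document}

\title{Nilpotent orbit closures in cyclically graded classical Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 17B08 17B70; Secondary 14L30 16G20}
\keywords{Graded Lie algebras, nilpotent orbits, symmetric quivers, multisegments, degenerations}

\begin{abstract}
We determine the closure order on the nilpotent orbits of Vinberg's $\theta$-groups of classical type, for automorphisms of any finite order. For the full isometry group the order is given by rank inequalities, so it is induced from the cyclic quiver of type $A$. For the connected group an orbit may split into two or four pieces, and we give an explicit rank test that decides which pieces lie in the closure of which. This extends theorems of Gerstenhaber, Hesselink, Ohta and Djokovi\'c--Litvinov for automorphisms of order at most two, and answers a question of Boos and Cerulli Irelli for nilpotent representations of oriented cycles.
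\end{abstract}

\maketitle

\section{Introduction}

An automorphism $\theta$ of finite order of a complex semisimple Lie algebra defines a cyclic grading $\g=\bigoplus_i\g_i$. The connected group with Lie algebra $\g_0$, acting on $\g_1$, is called a $\theta$-group. Vinberg \cite{V} showed that much of the invariant theory of the adjoint representation carries over to this setting. In particular $\g_1$ contains only finitely many nilpotent orbits. The closure problem asks when one of them lies in the closure of another.

\subsection{Closure relations}
For the adjoint representations of the classical groups the answer is the dominance order on partitions, by Gerstenhaber \cite{Ge} and Hesselink \cite{He}. Ohta \cite{O1} treated the classical symmetric pairs, where $\theta$ has order two; see \cite{Dj} for the parallel result on real groups. The inner automorphisms of $\mathfrak{sl}_N$ lead to representations of a cyclic quiver, and were treated by Kempken \cite{Ke}. De Graaf, Vinberg and Yakimova \cite{GVY} gave an algorithm that computes the order for any one given grading.

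The remaining infinite families are the gradings of $\mathfrak{so}_N$ and $\mathfrak{sp}_N$ and the outer gradings of $\mathfrak{sl}_N$. Their orbits are classified \cite{O2}, but to our knowledge the closure order has not been described in general when $\theta$ has order greater than two. We solve the problem for all these families. Among the periodic gradings of simple classical Lie algebras, only the triality gradings of $\mathfrak{so}_8$ fall outside this paper and \cite{Ke}.

\subsection{Symmetric quivers}
In each of these families $\g_1$ is a space of self-dual representations of a cyclic quiver, of the kind studied by Derksen and Weyman \cite{DW}. Boos and Cerulli Irelli asked when degenerations of self-dual representations are induced by degenerations of the underlying ordinary representations. They proved that this holds for symmetric quivers of finite type \cite{BC1} and that it fails for certain algebras \cite{BC2}. Theorem \ref{thm:full} shows that it holds for nilpotent representations of every oriented cycle, with every choice of signs.

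\subsection{Connected groups}
The isometry group of a self-dual representation may have one or two orthogonal factors, and the $\theta$-group is its identity component. Passing to the identity component is a separate problem. For $SO_p\times SO_q$ acting on $p\times q$ matrices, the answer was conjectured by Djokovi\'c, Lemire and Sekiguchi \cite{DLS} and proved by Djokovi\'c and Litvinov \cite{DL}.

Theorem \ref{thm:connected} gives the answer for all orders. The pieces of an orbit are labeled by at most two signs, and a comparison of ranks tells whether a sign must be preserved under a given degeneration. No search through intermediate orbits is needed.

\subsection{Periodic forms}
Zelevinsky \cite{Z} and Lusztig \cite{Lu} related orbit closures for linear and cyclic quivers to Schubert varieties. We use a self-dual version of this idea, replacing a nilpotent element by a bilinear form on a space with an infinite periodic flag. Degenerations are then built by changing one member of the flag at a time. This is the induction used by Richardson and Springer \cite{RS} for Borel orbits on symmetric varieties. It avoids any classification of minimal degenerations. A refinement of it, which follows the places where the rank inequalities are strict, gives the sign rule.

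\subsection{Content of the paper}
Section \ref{sec:theta} puts the classical $\theta$-groups into one form, and Section \ref{sec:multi} labels their nilpotent orbits by multisegments and signs. Section \ref{sec:inv} contains the combinatorics of periodic involutions. Periodic forms are introduced in Section \ref{sec:forms}, where the degenerations are constructed. The two main theorems and some examples are in Section \ref{sec:main}. The sign rule is proved in Appendix \ref{app}.

\section{Classical $\theta$-groups}\label{sec:theta}

\subsection{Self-dual spaces}
Fix integers $m\ge1$ and $c$, and signs $\ep,\eta\in\{\pm1\}$. Let $R$ be $\C$ or $\C[[z]]$. A \emph{self-dual space} over $R$ is a graded module $V=\bigoplus_{i\in\Z}V_i$, with each $V_i$ free of finite rank, together with a linear automorphism $t$ of degree $m$ and a bilinear form $B$. We require that $B(V_i,V_j)=0$ for $i+j\ne c$, that $B$ pairs $V_i$ and $V_{c-i}$ perfectly, and that
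\begin{equation}\label{eq:signs}
B(v,u)=\ep B(u,v),\qquad B(tu,v)=\eta B(u,tv).
\end{equation}
Fix a nonzero self-dual space $V$ over $\C$. Let $E$ be the space of linear maps $X:V\to V$ of degree one such that
\[
Xt=tX,\qquad B(Xu,v)=B(u,Xv).
\]
Let $G$ be the group of isometries of degree zero that commute with $t$, and let $G^\circ$ be its identity component. Identifying $V_i$ with $V_{i+m}$ through $t$ turns $X\in E$ into a representation of the cyclic quiver with $m$ vertices.

\subsection{Poles}
For $k\in\Z$ put $B^{(k)}(u,v)=B(u,t^{-k}v)$. The substitution
\begin{equation}\label{eq:shift}
(B,c,\ep)\mapsto(B^{(k)},\,c+km,\,\ep\eta^k)
\end{equation}
gives a self-dual space with the same $E$ and $G$. We call $p_k=(c+km)/2$ a \emph{pole} of sign $\ep\eta^k$. Modulo $m$ there are two poles, $p_0$ and $p_1$.

The reflections in the poles generate a dihedral group with fundamental domain $[p_0,p_1]$. So $G$ is the product of the groups $GL(V_i)$ for $p_0<i<p_1$ and of one factor for each integer $p\in\{p_0,p_1\}$. This factor is $O(V_p)$ if $p$ is positive and $Sp(V_p)$ if $p$ is negative; here and below these words refer to the sign of the pole.

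Likewise $X\in E$ is determined by its components $V_i\to V_{i+1}$ with $p_0\le i+\frac12\le p_1$. These are arbitrary, except that for $i+\frac12=p_k$ the form $B^{(k)}(Xu,v)$ on $V_i$ must be symmetric or alternating, according to the sign of $p_k$.

Call $p\in\{p_0,p_1\}$ \emph{orthogonal} if it is an integer, has positive sign, and $V_p\neq0$. The group $G/G^\circ$ is a product of groups of order two, with one generator $\sigma_p$ for each orthogonal pole.

\begin{lemma}\label{lem:trivial}
Two self-dual spaces over $R$ with the same parameters and the same ranks are isomorphic.
\end{lemma}

\begin{proof}
Choose any isomorphisms in the degrees $p_0<i<p_1$, and isometries at those of $p_0,p_1$ that are integers. The isometries exist because $R$ is local, $2$ is a unit, and every unit is a square. Extend to all degrees by duality and by $t$. By \eqref{eq:signs} the result preserves $B$.
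\end{proof}

\subsection{Gradings of types $A$, $B$, $C$ and $D$}
We check that the pairs $(G^\circ,E)$ include the $\theta$-groups named in the introduction; compare \cite{V,O2}. Let $U$ be a vector space with a nondegenerate bilinear form $(\,,)$.

First let the form be $\ep_0$-symmetric, let $\g$ be its orthogonal or symplectic Lie algebra, and let $\theta$ be conjugation by an isometry $\gamma$. Let $m$ be the order of $\theta$ and $\zeta$ the primitive $m$-th root of unity by which $\theta$ acts on $\g_1$. Put $\kappa=-1$.

Second, let $\theta$ be an outer automorphism of $\mathfrak{sl}(U)$ of order $2m$. For a suitable form we have $(Xu,v)=-(u,\theta(X)v)$. This formula extends $\theta$ to $\g=\mathfrak{gl}(U)$ without changing the nilpotent orbits. Define the isometry $\gamma$ by $(u,v)=(v,\gamma u)$; then $\theta^2$ is conjugation by $\gamma$. Let $\theta$ act on $\g_1$ by the primitive $2m$-th root of unity $\omega$. Put $\zeta=\omega^2$ and $\kappa=-\omega$.

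In both cases $\gamma^m=\pm1$. So the eigenvalues of $\gamma$ have the form $\xi\zeta^i$, where $\xi^2=\zeta^{-c}$ for some $c$. For each $i\in\Z$ let $V_i$ be a copy of the eigenspace for $\xi\zeta^i$, and let $t:V_i\to V_{i+m}$ be the identity. Put
\[
B(u,v)=\kappa^{-i}(u,v)\qquad(u\in V_i,\ v\in V_{c-i}).
\]
Then \eqref{eq:signs} holds with $\eta=\kappa^{-m}$, and with $\ep=(-1)^c\ep_0$ in the first case and $\ep=\kappa^{-c}\xi^{-1}$ in the second. The space $\g_1$ consists of the maps of degree one with $(Xu,v)=\kappa(u,Xv)$, so it is $E$. The $\theta$-group is $G^\circ$.

Automorphisms of order at most two account for $m=1$ and for $m=2$ with $\eta=1$.

\section{Multisegments}\label{sec:multi}

This section fixes our labels for the known orbits \cite{O2}.

\subsection{Orbits of $G$}
A nilpotent $X\in E$ has a homogeneous Jordan basis that is stable under $t$. A Jordan string occupying the degrees $i,i+1,\dots,j$ is recorded by the \emph{segment} $[i,j]$. The \emph{multisegment} $M$ of $X$ is the collection of multiplicities $M[i,j]$. For $\alpha\le\beta$ put
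\[
r_M(\alpha,\beta)=\operatorname{rank}\bigl(X^{\beta-\alpha}:V_\alpha\to V_\beta\bigr)
=\sum_{i\le\alpha,\ j\ge\beta}M[i,j].
\]
These ranks determine $M$. Write $N\le M$ if $r_N(\alpha,\beta)\le r_M(\alpha,\beta)$ for all $\alpha\le\beta$.

Since $X$ is self-adjoint, $M$ and $r_M$ are invariant under reflection in every pole. The multisegments that occur are the invariant ones with the right dimensions in which $M[i,j]$ is even whenever the midpoint of $[i,j]$ is a negative pole. The proofs below do not use this description. From now on a multisegment means one that occurs, and $\Or_M$ is the set of nilpotent $X\in E$ with multisegment $M$.

The next proof is the usual square root argument \cite{MWZ,DW}.

\begin{prop}\label{pp:orbit}
The set $\Or_M$ is a single $G$-orbit.
\end{prop}

\begin{proof}
Let $X,Y\in\Or_M$. Comparing Jordan bases gives $Y=gXg^{-1}$, where $g$ has degree zero and commutes with $t$. The adjoint $g^*$ also commutes with $t$, and taking adjoints shows that $g^*g$ commutes with $X$. By periodicity the invertible map $g^*g$ satisfies a polynomial equation. So it has a square root $h$ that is a polynomial in $g^*g$. Then $gh^{-1}\in G$ conjugates $X$ to $Y$.
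\end{proof}

\subsection{Orbits of $G^\circ$}
Let $p$ be an orthogonal pole. For $X\in\Or_M$ define
\[
L_p(X)=\sum_{l\ge0}\bigl(X^lV_{p-l}\cap\ker X^l\bigr)\subset V_p .
\]
This subspace is isotropic, because $\ker X^l$ is orthogonal to the image of $X^{l'}$ for $l\le l'$. It is spanned by the Jordan basis vectors of degree $p$ whose segments have midpoint less than $p$. By the symmetry of $M$, it has half the dimension of $V_p$ exactly when no segment of $M$ has midpoint $p$.

Let $S(M)$ be the set of orthogonal poles that are not the midpoint of any segment of $M$. For $p\in S(M)$ the Lagrangian subspaces of $V_p$ form two connected families, which are exchanged by $\sigma_p$. Label the families by $+$ and $-$ once and for all. For $s\in\{\pm\}^{S(M)}$ let $\Or_M^s$ be the set of $X\in\Or_M$ such that $L_p(X)$ lies in the family $s_p$ for every $p\in S(M)$.

\begin{prop}\label{pp:split}
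The $G^\circ$-orbits in $\Or_M$ are the sets $\Or_M^s$. The element $\sigma_p$ changes the sign $s_p$ if $p\in S(M)$, and preserves each $\Or_M^s$ otherwise.
\end{prop}

\begin{proof}
The action of $G$ on the signs is clear. It remains to show that, for an orthogonal pole $p\notin S(M)$, the stabilizer of $X\in\Or_M$ meets the coset $\sigma_p$. By \eqref{eq:shift} we may assume $p=p_0$.

Let $[p-l,p+l]$ be a segment of $M$. The last vector of the corresponding string is not in the image of $X^{2l+1}$, which is the orthogonal complement of $\ker X^{2l+1}$. So the symmetric form $B(u,X^{2l}v)$ on $V_{p-l}\cap\ker X^{2l+1}$ is nonzero. Choose $v$ in this space with $B(v,X^{2l}v)\ne0$.

Let $W$ be the span of the vectors $t^jX^av$. Its radical is graded and stable under $X$. If it were nonzero it would contain some $t^jX^{2l}v$, but this vector pairs nontrivially with $t^{-j}v$. Hence $V=W\oplus W^\perp$.

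The map equal to $-1$ on $W$ and to $1$ on $W^\perp$ lies in $G$ and commutes with $X$. The number $\dim W_p=\#\{j:|jm|\le l\}$ is odd. If $p_1$ is an integer, then $\dim W_{p_1}=\#\{j:|jm+m/2|\le l\}$ is even. So this map represents $\sigma_p$.
\end{proof}

\section{Periodic involutions}\label{sec:inv}

\subsection{The rank order}
Fix $n\ge1$. Let $\I$ be the set of involutions $w$ of $\Z$ such that $w(a+n)=w(a)-n$. For $w\in\I$ the function $a+w(a)$ is bounded, so
\[
\rho_w(a,b)=\#\{x\le a: w(x)\le b\}
\]
is finite. The function $\rho_w$ is symmetric, is invariant under $(a,b)\mapsto(a+n,b-n)$, and determines $w$. It vanishes for $a+b\ll0$, and for some constant $e$ it equals $a+b-e$ for $a+b\gg0$.

Write $u\le w$ if $\rho_u\le\rho_w$ everywhere, with equality for $a+b\gg0$.

\begin{lemma}\label{lem:finite}
For each $w\in\I$ there are finitely many $u\le w$. If $w$ is decreasing, then $u\le w$ implies $u=w$.
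\end{lemma}

\begin{proof}
The function $\rho_u$ changes by at most one when one variable changes by one. Hence
\[
\max(0,a+b-e)\le\rho_u(a,b)\le\rho_w(a,b).
\]
The outer terms differ at finitely many pairs modulo the period. They agree everywhere if $w$ is decreasing, since then $w(a)=e+1-a$.
\end{proof}

\subsection{Blocks}
Consider a partition of $\Z$ into finite intervals that is invariant under translation by $n$. Call the intervals \emph{blocks} and their largest elements \emph{ends}. The \emph{block counts} of $w$ are the numbers of pairs $(a,w(a))$ in each product of two blocks. They carry the same information as the values of $\rho_w$ at pairs of ends.

Let $u,w\in\I$ and $D=\rho_w-\rho_u$. For $\alpha\le a\le\alpha'$ the definition of $\rho$ gives
\begin{align}
D(a,b)&\ge D(\alpha,b)&&\text{if $u(x)>b$ for all $\alpha<x\le a$,}\label{eq:left}\\
D(a,b)&\ge D(\alpha',b)&&\text{if $u(x)\le b$ for all $a<x\le\alpha'$.}\label{eq:right}
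\end{align}
The following is a form of the familiar comparison of parabolic double cosets in the Bruhat order.

\begin{lemma}\label{lem:block}
Suppose that $D(a,b)\ge0$ for all ends $a,b$, with equality for $a+b\gg0$. If $u$ is decreasing on every block, or if $w$ is increasing on every block, then $u\le w$.
\end{lemma}

\begin{proof}
Let $\alpha\le a\le\alpha'$, where $\alpha<\alpha'$ are consecutive ends. If $u$ is decreasing on the block $(\alpha,\alpha']$, then one of \eqref{eq:left} and \eqref{eq:right} applies.

If $w$ is increasing on this block, then either $w(x)\le b$ for all $\alpha<x\le a$, or $w(x)>b$ for all $a<x\le\alpha'$. These alternatives give $D(a,b)\ge D(\alpha,b)$ and $D(a,b)\ge D(\alpha',b)$ respectively.

So in all cases $a$ can be replaced by an end without increasing $D$. By symmetry the same then holds for $b$, and $D\ge0$. Finally $D$ is constant for $a+b\gg0$, so it vanishes there.
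\end{proof}

\subsection{Raising and lowering}\label{sec:strings}
Let $n\ge2$ and fix $i\in\Z$. The \emph{$i$-blocks} are the pairs $\{a,a+1\}$ with $a\equiv i\pmod n$, together with the remaining singletons. Their ends are the integers not congruent to $i$. An element $w\in\I$ falls into one of two cases.
\begin{enumerate}
\item[(I)] The values $w(i)$ and $w(i+1)$ lie in different $i$-blocks.
\item[(II)] They form a block $\{i-kn,\,i+1-kn\}$.
\end{enumerate}
The case, and the integer $k$ in case (II), depend only on the $i$-block counts.

\begin{lemma}\label{lem:string}
Exactly two elements of $\I$ have the same $i$-block counts as $w$. One of them, $w^+$, is increasing on the $i$-blocks. The other, $w^-$, is decreasing on them, and $w^-<w^+$.
\end{lemma}

\begin{proof}
By symmetry and periodicity, an element $y$ with these block counts is determined by $y(i)$ and $y(i+1)$. Also $y(i)=i+1-kn$ is equivalent to $y(i+1)=i-kn$. So in case (I) we have $y(i)\not\equiv i+1$ and $y(i+1)\not\equiv i$, and each of the two values is determined by its block. Thus there are at most two choices in each case.

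Let $\tau$ exchange $a$ and $a+1$ for all $a\equiv i$. The two choices are $w$ and $\tau w\tau$ in case (I), and $w$ and $\tau w=w\tau$ in case (II). They order the values at $i$ and $i+1$ in opposite ways. The inequality follows from Lemma \ref{lem:block}.
\end{proof}

\section{Periodic forms}\label{sec:forms}

\subsection{The type of a form}
Let $\La$ be a free module with basis $(e_a)_{a\in\Z}$ over $\C$, $\C[[z]]$ or $\C((z))$. Put $te_a=e_{a+n}$, and let $\La_a$ be the span of the $e_x$ with $x\le a$. A \emph{periodic form} is a bilinear form $H$ on $\La$ that satisfies \eqref{eq:signs} and has $H(e_a,e_b)=0$ for $|a+b|\gg0$.

Over a field, let $\rho(a,b)$ be the rank of $H$ on $\La_a\times\La_b$. It is finite. The difference $\rho(a,b)-\rho(a-1,b)$ is $0$ or $1$, is nondecreasing in $b$, and vanishes for $b\ll0$.

Suppose that for every $a$ this difference is $1$ for some $b$, and let $w(a)$ be the least such $b$. The symmetry and periodicity of $\rho$ show that $w\in\I$, and we have $\rho=\rho_w$. We then say that $H$ has \emph{type} $w$. Call $w$ \emph{realizable} if it is the type of a periodic form over $\C$.

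The form $H^{(k)}(u,v)=H(u,t^{-k}v)$ is $\ep\eta^k$-symmetric. Its type is the element $w^{(k)}\in\I$ given by $w^{(k)}(a)=w(a)+kn$.

\subsection{Changing the flag}
Fix $i$ as in Section \ref{sec:strings}. Replace $e_i,e_{i+1}$ by another basis of the plane $\Pi$ that they span, and do the same to their translates under $t$. This changes only the spaces $\La_a$ with $a\equiv i$. The new flag depends only on the line $\ell\subset\Pi$ spanned by the new $e_i$.

The ranks at pairs of ends do not change. So if $H$ had type $w$, it now has type $w^+$ or $w^-$. Define
\[
w^\up=\begin{cases}w^-&\text{in case (II) with $\ep\eta^k=-1$,}\\ w^+&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:lines}
All but at most two lines $\ell$ give the type $w^\up$. If $w^\up=w^-$, then all lines do. Over $\C$ some line gives the type $w^-$.
\end{lemma}

\begin{proof}
In case (I), let $b$ be the end of the block containing the smaller of $w(i)$ and $w(i+1)$. Then $\rho(i+1,b)-\rho(i-1,b)=1$. So there is exactly one line $\ell$ for which the new flag has $\rho(i,b)=\rho(i-1,b)$. This line gives $w^-$ and the others give $w^+$.

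In case (II) we compute ranks with $H^{(k)}$, whose type preserves $\{i,i+1\}$. Then
\[
\rho(i+1,i-1)=\rho(i-1,i-1),\qquad \rho(i+1,i+1)=\rho(i-1,i-1)+2 .
\]
By the first equation $\La_{i+1}$ is the orthogonal direct sum of $\La_{i-1}$ and a plane $\Pi'$. By the second, $H^{(k)}$ is nondegenerate on $\Pi'$. Identify $\Pi$ with $\Pi'$ modulo $\La_{i-1}$.

The new type is $w^-$ exactly when $\rho(i,i)=\rho(i-1,i-1)$, that is, when $\ell$ is isotropic in $\Pi'$. In an alternating plane all lines are isotropic. In a nondegenerate symmetric plane at most two are, and over $\C$ exactly two are.
\end{proof}

In particular, if $w$ is realizable then so are $w^-$ and $w^\up$, and $w$ equals one of them.

\begin{lemma}\label{lem:monotone}
If $u\le w$ are realizable, then $u^-\le w^-$ and $u^\up\le w^\up$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:block} gives $u^-\le w^-$ and $u^\up\le w^+$. Suppose that $w^\up=w^-$. Then $\rho_{w^+}-\rho_{w^-}$ equals $1$ at the pairs $(i+jn,\,i-kn-jn)$ with $j\in\Z$, and $0$ elsewhere.

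At such a pair the rank of any periodic form is the rank of the alternating form $H^{(k+2j)}$ on $\La_{i+jn}$, so it is even. This applies to $u^\up$ and to $w^-$. Hence $u^\up\le w^-$.
\end{proof}

\subsection{Degenerations}
A periodic form over $\C[[z]]$ has a special fiber over $\C$ and a generic fiber over $\C((z))$.

\begin{prop}\label{pp:degenerate}
If $u\le w$ are realizable, then there is a periodic form over $\C[[z]]$ with special fiber of type $u$ and generic fiber of type $w$.
\end{prop}

\begin{proof}
We use induction on $w$, as Lemma \ref{lem:finite} allows. If $w$ is decreasing, then $u=w$ and a constant family will do.

Otherwise choose $i$ with $w(i)<w(i+1)$. Then $n\ge2$ and $w=w^+=w^\up$. By Lemma \ref{lem:monotone} and induction there is a form whose fibers have types $u^-$ and $w^-$.

By Lemma \ref{lem:lines} some line in the special fiber of $\Pi$ gives the type $u$. This line has infinitely many lifts to $\C[[z]]$, and all but at most two of them give the type $w$ in the generic fiber. Choose such a lift, and change the basis of $\Pi$ accordingly.
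\end{proof}

\subsection{From nilpotent elements to forms}
Now let $n=\dim V_1+\dots+\dim V_m$ and $\La=V$. Choose a homogeneous basis $(e_a)$ of $V$, ordered by degree, with $te_a=e_{a+n}$. Define $d_i$ by $\La_{d_i}=\bigoplus_{j\le i}V_j$. The nonempty intervals among $J_i=(d_{i-1},d_i]$ form a partition of $\Z$ into \emph{degree blocks}.

For a nilpotent $X\in E$ put
\[
H_X(u,v)=B\bigl((1-X)^{-1}u,v\bigr).
\]
This is a periodic form, because $X$ is self-adjoint, is nilpotent and commutes with $t$.

\begin{lemma}\label{lem:HX}
For $X\in\Or_M$ the form $H_X$ has a type $w$, and
\begin{equation}\label{eq:ranks}
\rho_w(d_i,d_j)=\begin{cases}r_M(i,c-j)&\text{if $i+j\le c$,}\\
\dim V_{c-j}+\dots+\dim V_i&\text{if $i+j\ge c$.}\end{cases}
\end{equation}
The basis can be chosen so that $w$ is decreasing on the degree blocks.
\end{lemma}

\begin{proof}
The space $(1-X)^{-1}\La_{d_i}$ consists of the vectors $y=\sum y_l$ with $y_{l+1}=Xy_l$ for all $l\ge i$. The rank of $H_X$ on $\La_{d_i}\times\La_{d_j}$ is the dimension of the projection of this space to $\bigoplus_{l\ge c-j}V_l$. This is the right side of \eqref{eq:ranks}. For large $j$ it grows by $\dim V_i$ from $i-1$ to $i$, so $H_X$ has a type.

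If $w(a)<w(a+1)$ with $a$ and $a+1$ in one degree block, use Lemma \ref{lem:lines} to pass to $w^-$. The new basis is again homogeneous. By Lemma \ref{lem:finite} this can be done only finitely often.
\end{proof}

Taking differences shows that any $w\in\I$ satisfying \eqref{eq:ranks} has the block counts
\begin{equation}\label{eq:counts}
\#\{a\in J_i:w(a)\in J_j\}=\begin{cases}M[i,c-j]&\text{if $i+j\le c$,}\\0&\text{if $i+j\ge c+2$.}\end{cases}
\end{equation}

\subsection{From forms to nilpotent elements}

\begin{lemma}\label{lem:back}
Let $H$ be a periodic form over $R=\C$ or $\C[[z]]$. Suppose that in each fiber $\rho(d_i,d_{c-i})=\dim V_i$ for all $i$. Then there is a nilpotent $X\in E\otimes R$ such that, in each fiber, $X^{\beta-\alpha}:V_\alpha\to V_\beta$ has rank $\rho(d_\alpha,d_{c-\beta})$ for all $\alpha\le\beta$.
\end{lemma}

\begin{proof}
Let $V'_i$ be the quotient of $\La_{d_i}$ by the vectors orthogonal to $\La_{d_{c-i}}$. The matrix of $H$ on $\La_{d_i}\times\La_{d_{c-i}}$ has finitely many nonzero entries and has the same rank in each fiber. By the Smith normal form, $V'_i$ is free of rank $\dim V_i$, its formation commutes with passage to the fibers, and $H$ induces a perfect pairing of $V'_i$ with $V'_{c-i}$. With these pairings and the map induced by $t$, the module $V'=\bigoplus V'_i$ is a self-dual space.

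The inclusions $\La_{d_i}\subset\La_{d_{i+1}}$ induce a map $X$ of degree one on $V'$. It commutes with $t$ and is self-adjoint. For $u\in\La_{d_\alpha}$ and $v\in\La_{d_{c-\beta}}$, the pairing of $X^{\beta-\alpha}u$ with $v$ is $H(u,v)$. This gives the stated ranks and shows that $X$ is nilpotent. Finally identify $V'$ with $V\otimes R$ by Lemma \ref{lem:trivial}.
\end{proof}

\section{Closure relations}\label{sec:main}

\subsection{Main theorems}

\begin{theorem}\label{thm:full}
The orbit $\Or_N$ lies in the closure of $\Or_M$ if and only if $N\le M$.
\end{theorem}

\begin{proof}
Necessity is the semicontinuity of rank. Conversely let $N\le M$, $Y\in\Or_N$ and $X\in\Or_M$. Let $u$ and $w$ be types of $H_Y$ and $H_X$, with $u$ decreasing on the degree blocks. By \eqref{eq:ranks} and Lemma \ref{lem:block} we have $u\le w$.

Proposition \ref{pp:degenerate} gives a form over $\C[[z]]$ with fibers of types $u$ and $w$. By \eqref{eq:ranks} it satisfies the hypothesis of Lemma \ref{lem:back}. We obtain a $\C[[z]]$-point of $E$ whose special point has the ranks $r_N$ and whose generic point has the ranks $r_M$. By Proposition \ref{pp:orbit} these rank conditions define the orbits $\Or_N$ and $\Or_M$. So $\Or_N\subset\overline{\Or_M}$.
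\end{proof}

Let $\widehat G\cong\prod_{i=1}^m GL(V_i)$ be the group of all automorphisms of degree zero that commute with $t$. It acts on all representations of the cyclic quiver on $V$.

\begin{cor}
For every nilpotent $X\in E$ we have $\overline{G\cdot X}=E\cap\overline{\widehat G\cdot X}$.
\end{cor}

\begin{proof}
The left side is contained in the right side. The elements of the right side are nilpotent and satisfy the rank inequalities, so Theorem \ref{thm:full} gives the other inclusion.
\end{proof}

We turn to the $\theta$-group $G^\circ$. Let $N\le M$ and $p\in S(N)\cap S(M)$. Call $p$ \emph{loose} for $(N,M)$ if $N$ has a segment $[i,j]$ with $i+j<2p\le2j$ such that
\begin{equation}\label{eq:loose}
r_N(\alpha,\beta)<r_M(\alpha,\beta)\qquad\text{whenever $i\le\alpha<2p-j$ and $j<\beta\le2p-i$.}
\end{equation}
Otherwise call $p$ \emph{locked}. The ranks in \eqref{eq:loose} are those that grow when $[i,j]$ and its mirror image $[2p-j,2p-i]$ are replaced by the segments $[i,2p-i]$ and $[2p-j,j]$, which have midpoint $p$.

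\begin{theorem}\label{thm:connected}
The $G^\circ$-orbit $\Or_N^{s'}$ lies in the closure of $\Or_M^s$ if and only if
\begin{enumerate}
\item $N\le M$, and
\item $s'_p=s_p$ for every $p\in S(N)\cap S(M)$ that is locked for $(N,M)$.
\end{enumerate}
\end{theorem}

The proof occupies Appendix \ref{app}.

\subsection{Examples}
We list multisegments modulo translation by $m$. In each example $c=0$ and $\ep=1$.

\begin{example}
Let $m=1$ and $\eta=-1$, so that $E=\mathfrak{so}(V_0)$ and multisegments are partitions. Then $0\in S(M)$ exactly when $M$ has only even parts. Let $N\le M$ be two such partitions, and suppose that $0$ is locked.

The segments $[-l,l-1]$ show that the ranks of the $2l$-th powers agree for every part $2l$ of $N$. As a function of the exponent, the rank for $N$ is piecewise linear with breaks only at the parts of $N$, and it vanishes from the largest part on. The rank for $M$ is convex and nonincreasing. Hence $M\le N$, and so $M=N$.

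We recover the known fact that the closure of a very even orbit contains both halves of every smaller very even orbit.
\end{example}

\begin{example}
Let $m=3$, $\eta=-1$ and $\dim V_i=2$ for all $i$. This is a grading of $\mathfrak{so}_6$ of order three, with $G=O_2\times GL_2$. An element of $E$ consists of the images $v_+,v_-\in V_1$ of an isotropic basis of $V_0$, together with an alternating form on $V_1$. Let
\[
M=[-2,0]+[0,2],\qquad N=[-1,0]+[0,1]+[-1,-1]+[1,1].
\]
Since $r_N(-1,1)=r_M(-1,1)=0$, the pole $0$ is locked. This can also be seen directly. On both orbits exactly one of $v_+,v_-$ vanishes, and the sign records which one.
\end{example}

\begin{example}
Let $m=8$, and let $V_{-3},\dots,V_4$ have the dimensions $1,2,3,4,3,2,1,0$. Consider
\begin{align*}
M&=[-3,2]+[-2,3]+[-1,0]+[0,1],\\
N&=[-3,1]+[-1,3]+[-2,0]+[0,2],\\
N'&=[-3,0]+[0,3]+[-2,1]+[-1,2].
\end{align*}
Then $N'<N<M$. The pole $0$ is locked for $(N,M)$, because the ranks agree at $(-3,3)$ and at $(-1,1)$. It is locked for $(N',N)$, because they agree at $(-2,2)$. Yet it is loose for $(N',M)$, as the segment $[-2,1]$ shows.

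So the closure of $\Or_M^+$ contains one half of $\Or_N$ and both halves of $\Or_{N'}$. The second half is reached through $[-3,0]+[0,3]+[-2,2]+[-1,1]$.
\end{example}

\appendix

\section{Proof of Theorem \ref{thm:connected}}\label{app}

We first show that the sign at a locked pole is preserved. We then construct, for a loose pole, an intermediate orbit that does not split at that pole.

\begin{lemma}\label{lem:locked}
If $\Or_N^{s'}\subset\overline{\Or_M^s}$ and $p$ is locked for $(N,M)$, then $s'_p=s_p$.
\end{lemma}

\begin{proof}
For each segment $[i,j]$ of $N$ with $i+j<2p\le2j$, choose a pair $(\alpha,\beta)$ in the range \eqref{eq:loose} at which $r_N$ and $r_M$ agree. The reflection $(\alpha,\beta)\mapsto(2p-\beta,2p-\alpha)$ preserves this range and both rank functions, so we may assume $\alpha+\beta\le2p$. Note that $\alpha<p<\beta$.

Let $Z$ be the union of the orbits $\Or_K$ with $N\le K\le M$. It is locally closed. For $X\in Z$ put
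\[
L(X)=\sum X^{p-\alpha}\bigl(V_\alpha\cap\ker X^{\beta-\alpha}\bigr),
\]
summed over the chosen pairs. The kernels have constant dimension on $Z$, so $L(X)$ is the image of a map of vector bundles. Since $\beta-p\le p-\alpha$, we have $L(X)\subset L_p(X)$.

It follows that the set $Z'$ on which $\dim L(X)=\frac12\dim V_p$ is open in $Z$ and stable under $G$. On $Z'$ we have $L=L_p$, and this is a morphism to the variety of Lagrangian subspaces.

For $X\in\Or_N$ the space $L_p(X)$ is spanned by the basis vectors of degree $p$ in the segments $[i,j]$ above. Each of them lies in $L(X)$, because $i\le\alpha$ and $j<\beta$. Thus $Z'$ contains $\Or_N$, and therefore also $\Or_M$. The family of $L_p(X)$ is locally constant on $Z'$, so $s'_p=s_p$.
\end{proof}

Let $u\le w$ in $\I$ and $D=\rho_w-\rho_u$. Say that $(u,w)$ \emph{has a square} if there are $a\le b$ with $u(a)=b$ such that $D(x,y)\ge1$ for all $a\le x,y<b$. A fixed point of $u$ gives an empty square, and this is allowed. The next lemma is a strict version of Lemma \ref{lem:block}.

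\begin{lemma}\label{lem:square}
Let $u\le w$. Suppose that $u$ is decreasing on the blocks of a periodic partition and maps no integer into its own block. Suppose that $u(a)=b>a$ and that $D\ge1$ at all pairs of ends in $[a,b)$. Then $(u,w)$ has a square.
\end{lemma}

\begin{proof}
Choose such $a$ and $b$ with $b-a$ minimal. Then $u$ maps every integer strictly between $a$ and $b$ outside $[a,b]$. Let $x,y\in[a,b)$. It suffices to find an end $\alpha\in[a,b)$ with $D(x,y)\ge D(\alpha,y)$, since by symmetry we can then do the same for $y$.

We may assume that $x$ lies strictly between consecutive ends $\alpha<\alpha'$. If both lie in $[a,b)$, apply \eqref{eq:left} or \eqref{eq:right}.

If $\alpha<a$, then $a$ is in the block of $x$ and $b$ is not, so $\alpha'<b$. For $x<x'\le\alpha'$ we have $u(x')<u(a)=b$, and hence $u(x')<a\le y$. Now \eqref{eq:right} gives $D(x,y)\ge D(\alpha',y)$.

If $\alpha'\ge b$, then $b$ is in the block of $x$ and $a$ is not, so $\alpha\ge a$. For $\alpha<x'\le x$ we have $u(x')>u(b)=a$, and hence $u(x')>b>y$. Now \eqref{eq:left} gives $D(x,y)\ge D(\alpha,y)$.
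\end{proof}

When both poles are loose, the two intermediate orbits must be comparable in order to change both signs at once. We therefore treat the poles together.

\begin{lemma}\label{lem:chain}
Let $u\le w$ be realizable and let $T\subset\{0,1\}$. Suppose that for each $k\in T$ we have $\ep\eta^k=1$ and $(u^{(k)},w^{(k)})$ has a square. Then there are mutually comparable realizable elements $y_k$, for $k\in T$, such that $u\le y_k\le w$ and $y_k^{(k)}$ has a fixed point.
\end{lemma}

\begin{proof}
We use induction on $w$. If $w$ is decreasing, then $u=w$. The squares are then empty, and we take $y_k=u$.

Otherwise choose $i$ with $w(i)<w(i+1)$, and use the $i$-blocks. Let $T'$ be the set of $k\in T$ for which $u^{(k)}$ maps no integer into its own block.

Let $k\in T'$, and let $u^{(k)}(a)=b$ define a square. The involution $(u^-)^{(k)}$ has the same block counts as $u^{(k)}$. So it maps no integer into its own block, and it maps some $a'$ in the block of $a$ to some $b'$ in the block of $b$. The intervals $[a,b)$ and $[a',b')$ contain the same ends, and lowering does not change the ranks at ends. By Lemma \ref{lem:square} the pair $((u^-)^{(k)},(w^-)^{(k)})$ has a square.

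Apply the induction hypothesis to $u^-\le w^-$ and $T'$. This gives elements $x_k$ for $k\in T'$. For $k\in T\setminus T'$ put $x_k=u^-$. The $x_k$ are comparable and lie between $u^-$ and $w^-$, and $x_k^{(k)}$ maps some integer into its own block.

Put $y_k=x_k^\up$. By Lemma \ref{lem:monotone} the $y_k$ are comparable, and
\[
u\le u^\up\le y_k\le w^\up=w .
\]
The involution $y_k^{(k)}$ also maps some integer into its own block. So it has a fixed point, or it exchanges the two elements of a block. In the latter event $y_k$ is in case (II) with positive sign and is decreasing on the blocks. This is impossible, because in that case $x_k^\up=x_k^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:connected}]
The conditions are necessary by Theorem \ref{thm:full} and Lemma \ref{lem:locked}.

For sufficiency let $N\le M$, and choose $u\le w$ as in the proof of Theorem \ref{thm:full}. Let $T$ be the set of $k\in\{0,1\}$ for which $p_k$ lies in $S(N)\cap S(M)$ and is loose. By \eqref{eq:shift}, the formulas \eqref{eq:ranks} and \eqref{eq:counts} hold for $u^{(k)}$ and $w^{(k)}$ with $c$ replaced by $2p_k$.

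Let $k\in T$ and $p=p_k$. Since $p$ is an integer and $p\in S(N)$, formula \eqref{eq:counts} shows that $u^{(k)}$ maps no integer into its own degree block. A segment $[i,j]$ as in \eqref{eq:loose} gives $a\in J_i$ with $b=u^{(k)}(a)\in J_{2p-j}$. The ends in $[a,b)$ are the $d_\alpha$ with $i\le\alpha<2p-j$. By \eqref{eq:ranks} and \eqref{eq:loose}, the rank for $w^{(k)}$ exceeds the rank for $u^{(k)}$ at all pairs of these ends. So $(u^{(k)},w^{(k)})$ has a square by Lemma \ref{lem:square}.

Lemma \ref{lem:chain} now gives elements $y_k$ for $k\in T$. The function $\rho_{y_k}$ lies between $\rho_u$ and $\rho_w$, so it satisfies the second line of \eqref{eq:ranks}. By Lemma \ref{lem:back} it satisfies the first line for some multisegment $K_k$. The $K_k$ are comparable and lie between $N$ and $M$. By \eqref{eq:counts}, the fixed point of $y_k^{(k)}$ gives a segment of $K_k$ with midpoint $p_k$.

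Let $P$ be the set of poles in $S(N)$ that are loose or do not lie in $S(M)$. We have found a chain
\[
N=M_0\le M_1\le\dots\le M_h=M
\]
such that each $p\in P$ is missing from some $S(M_l)$.

The group $G/G^\circ$ permutes the components of each $G$-orbit transitively. So by Theorem \ref{thm:full} we can choose $G^\circ$-orbits $C_l\subset\Or_{M_l}$, starting with $C_h=\Or_M^s$, such that $C_{l-1}\subset\overline{C_l}$. By Proposition \ref{pp:split}, the set $\overline{C_l}$ is stable under $\sigma_p$ whenever $p\notin S(M_l)$. Going up the chain, we find that $\overline{\Or_M^s}$ contains every translate of $C_0$ by a product of the commuting elements $\sigma_p$ with $p\in P$.

The poles in $S(N)\setminus P$ are the locked ones, and at these $C_0$ has the signs $s_p$ by Lemma \ref{lem:locked}. So the translates of $C_0$ are exactly the orbits $\Or_N^{s'}$ that satisfy condition (2).
\end{proof}

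\begin{thebibliography}{99}

\bibitem{BC1} M.~Boos and G.~Cerulli Irelli, \textit{On degenerations and extensions of symplectic and orthogonal quiver representations}, arXiv:2106.08666.

\bibit{BC2} M.~Boos and G.~Cerulli Irelli, \textit{Symmetric degenerations are not in general induced by type A degenerations}, Rend. Mat. Appl. \textbf{43} (2022).

\bibitem{DW} H.~Derksen and J.~Weyman, \textit{Generalized quivers associated to reductive groups}, Colloq. Math. \textbf{94} (2002).

\bibitem{Dj} D.~\v Z.~Djokovi\'c, \textit{Closures of conjugacy classes in classical real linear Lie groups}, in Lecture Notes in Math. \textbf{848}, Springer, 1981.

\bibitem{DLS} D.~\v Z.~Djokovi\'c, N.~Lemire and J.~Sekiguchi, \textit{The closure ordering of adjoint nilpotent orbits in $\mathfrak{so}(p,q)$}, Tohoku Math. J. \textbf{53} (2001).

\bibitem{DL} D.~\v Z.~Djokovi\'c and M.~Litvinov, \textit{The closure ordering of nilpotent orbits of the complex symmetric pair $(SO_{p+q},SO_p\times SO_q)$}, Canad. J. Math. \textbf{55} (2003).

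\bibitem{Ge} M.~Gerstenhaber, \textit{Dominance over the classical groups}, Ann. of Math. \textbf{74} (1961).

\bibitem{GVY} W.~A.~de Graaf, E.~B.~Vinberg and O.~S.~Yakimova, \textit{An effective method to compute closure ordering for nilpotent orbits of $\theta$-representations}, J. Algebra \textbf{371} (2012).

\bibitem{He} W.~Hesselink, \textit{Singularities in the nilpotent scheme of a classical group}, Trans. Amer. Math. Soc. \textbf{222} (1976).

\bibitem{Ke} G.~Kempken, \textit{Eine Darstellung des K\"ochers $\tilde A_k$}, Bonner Math. Schriften \textbf{137}, 1982.

\bibitem{Lu} G.~Lusztig, \textit{Canonical bases arising from quantized enveloping algebras}, J. Amer. Math. Soc. \textbf{3} (1990).

\bibitem{MWZ} P.~Magyar, J.~Weyman and A.~Zelevinsky, \textit{Symplectic multiple flag varieties of finite type}, J. Algebra \textbf{230} (2000).

\bibitem{O1} T.~Ohta, \textit{The closures of nilpotent orbits in the classical symmetric pairs and their singularities}, Tohoku Math. J. \textbf{43} (1991).

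\bibitem{O2} T.~Ohta, \textit{Orbits, rings of invariants and Weyl groups for classical $\Theta$-groups}, Tohoku Math. J. \textbf{62} (2010).

\bibitem{RS} R.~W.~Richardson and T.~A.~Springer, \textit{The Bruhat order on symmetric varieties}, Geom. Dedicata \textbf{35} (1990).

\bibitem{V} E.~B.~Vinberg, \textit{The Weyl group of a graded Lie algebra}, Math. USSR-Izv. \textbf{10} (1976).

\bibitem{Z} A.~V.~Zelevinsky, \textit{Two remarks on graded nilpotent classes}, Russian Math. Surveys \textbf{40} (1985).

\end{thebibliography}

\end{document}
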